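\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\ra}{\rightarrow}
\newcommand{\mean}[1]{\langle #1\rangle}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Double transgressions and Jensen's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cibotaru, Grandjean and Lawson proved that the rescaled superconnection Chern character of any finite complex of Hermitian holomorphic vector bundles has a limit current, which satisfies a Bismut-Gillet-Soul\'e double transgression formula. We give a short proof. A matrix inequality bounds the Chern character by a K\"ahler metric of finite volume, and Jensen's formula in the scaling parameter then yields both the limit and the transgression. No extension of forms to Grassmannians and no slicing theory is needed. The proof also gives a power rate of convergence, with no hypothesis on the degeneration locus.
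\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a complex manifold $M$, a smooth closed form $\omega$ and a closed current $Z$ have the same Bott-Chern class when they are related by a double transgression formula
\[ Z-\omega=\partial\bar\partial T. \]
The Poincar\'e-Lelong formula is the model case, and the smooth version goes back to Bott and Chern \cite{BC}. Often $Z$ is to be obtained by rescaling $\omega$ until it concentrates on an analytic set. The first difficulty is then to show that a limit exists.

Quillen's superconnections \cite{Q0} lead to a problem of this kind. Let
\begin{equation}\label{complex}
0\ra E_m\xrightarrow{\,v\,}E_{m-1}\xrightarrow{\,v\,}\cdots\xrightarrow{\,v\,}E_0\ra 0,\qquad v^2=0,
\end{equation}
be a holomorphic complex of Hermitian vector bundles over $M$. Let $E$ be the orthogonal sum of the $E_j$, made into a superbundle by the parity of $j$, and let $\nabla$ be its Chern connection. For $\lambda\in\bC$ put
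\[ \bA_\lambda:=\nabla+\lambda v+\bar\lambda v^*,\qquad \ch(\bA_\lambda):=\str e^{-\bA_\lambda^2}. \]
If $\lambda$ is read as a coordinate, the same expression defines a superconnection $\bA$ on the pull-back of $E$ to $M\times\bC$.

When \eqref{complex} resolves a vector bundle over a submanifold, the limit of $\ch(\bA_\lambda)$ was found by Bismut \cite{Bi}. The corresponding double transgression, under a compatibility condition on the metrics, is due to Bismut, Gillet and Soul\'e \cite{BGS2}. Cibotaru \cite{Ci} computed such limits in the smooth category under transversality assumptions. For generically exact complexes, L\"ark\"ang and Wulcan \cite{LW} obtained Chern currents from a different regularization, using residue theory.

The superconnection limit for an arbitrary complex was obtained by Cibotaru, Grandjean and Lawson \cite[Theorems 1.8 and 11.8]{CGL}. Their result is the case $a=1$ of the existence statement below. We reprove it in full and add the estimate \eqref{rate}.

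\begin{theorem}\label{main}
For every complex \eqref{complex} over a complex manifold $M$, the forms $\ch(\bA_\lambda)$ converge as currents when $\lambda\ra\infty$ in $\bC$. For every $a\in\bC^*$,
\begin{equation}\label{BGS}
\lim_{\lambda\ra\infty}\ch(\bA_\lambda)-\ch(\bA_a)=\partial\bar\partial T_a,\qquad
T_a:=\frac{1}{\pi i}\int_{\bC}\log^+\Bigl|\frac{\lambda}{a}\Bigr|\,\ch(\bA).
\end{equation}
The fiber integral $T_a$ has locally integrable coefficients, and for each compact $K\subset M$ there are $C,\varepsilon>0$ such that
\begin{equation}\label{rate}
\|T_a\|_{L^1(K)}\leq C|a|^{-\varepsilon},\qquad |a|\geq 1.
\end{equation}
\end{theorem}

The only earlier proof we know in this generality is that of \cite{CGL}, and it requires the Chern character to be \emph{smooth} at $\lambda=\infty$. To arrange this, the authors combine Quillen's theorem \cite{Q1}, which extends the character form to a Grassmann bundle, with an extension of the sum of linear maps to linear correspondences. They then analyze the closure of the graph of a weighted $\bC^*$-action, and apply Hardt's Slicing Theorem and the Poincar\'e-Lelong formula on a singular variety.

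We show that it is enough for the Chern character to be \emph{bounded}. The proof has two steps.
\begin{itemize}
\item[(1)] In a local frame, $\ch(\bA)$ is bounded for the K\"ahler metric $\Theta$ with potential $|x|^2+\log(1+|\lambda|^2)+\log\det(1+|\lambda|^2v^\dagger v)$, where $\dagger$ is the conjugate transpose. This is linear algebra (Proposition \ref{bound}).
\item[(2)] By Jensen's formula, the value of $\ch(\bA_\lambda)$ on a test form is $b+c\log|\lambda|+O(|\lambda|^{-\varepsilon})$. Comparison with $\Theta^{\dim M}$ shows that $c=0$ (Theorem \ref{general}).
\end{itemize}
From analytic geometry we need only Lelong's theorem on integration over analytic sets and the basic structure theory of such sets. These are recalled in Appendix \ref{app}.

Several of the ideas are borrowed. Studying the character form through the resolvent of the curvature is Quillen's method in \cite{Q1}. Proposition \ref{bound} is a weak substitute for his extension theorem, which we do not use. Closing up a graph at $\lambda=\infty$ is MacPherson's construction \cite{BFM}, and it is also the starting point of \cite{CGL}. That finite volume should produce limit currents is a principle of Harvey and Lawson \cite{HL}. Integration against $\log|\lambda|$ is how Bott-Chern forms are constructed in \cite{BGS1}, and our use of Jensen's formula follows the First Main Theorem of value distribution theory \cite{GK}.

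Throughout, $n=\dim_{\bC}M$ and $dd^c:=\frac{i}{\pi}\partial\bar\partial$. A form $T$ acts on test forms by $T(\eta)=\int T\wedge\eta$, where only the top degree is integrated. Accordingly $(dd^cT)(\eta)=T(dd^c\eta)$ for currents. Pull-backs by projections are omitted from the notation.

\section{Graph metrics}

Let $U\subset\bC^n$ be open, with coordinate $x$. Let $P=(P_1,\ldots,P_N)$ be a list of polynomials in $\lambda$ whose coefficients are holomorphic functions on $U$. The \emph{graph metric} of $P$ is the K\"ahler form
\[
\Theta:=dd^c\bigl(|x|^2+\log(1+|\lambda|^2)+\log(1+|P(x,\lambda)|^2)\bigr)
\]
on $U\times\bC$. Each of its three summands is semipositive.

\begin{lem}\label{volume}
\begin{itemize}
\item[(i)] For every compact $K\subset U$ there is $\varepsilon>0$ such that $\int_{K\times\bC}(1+|\lambda|^{\varepsilon})\,\Theta^{n+1}<\infty$.
\item[(ii)] For every $\chi\in C_c^\infty(U)$ one has $\int_{U\times\bC}\Theta^n\wedge dd^c\chi=0$.
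\end{itemize}
\end{lem}

\begin{proof}
Let $Y:=U\times\bP^1\times\bP^N$, with coordinates $(x,[t_0:t_1],[y])$ and $\lambda=t_1/t_0$. The map $(x,\lambda)\mapsto(x,[1:\lambda],[1:P(x,\lambda)])$ identifies $U\times\bC$ with a submanifold $X^\circ$ of $Y$. It identifies $\Theta$ with the restriction of a product K\"ahler form $\kappa$ on $Y$.

If $d$ bounds the degrees of the $P_j$, the equations
\[ t_0^d\,y_j=y_0\,t_0^dP_j(x,t_1/t_0),\qquad 1\leq j\leq N, \]
define an analytic subset of $Y$ whose part in $\{t_0\neq0\}$ is $X^\circ$. The closure $X$ of $X^\circ$ is the union of those irreducible components of this set which are not contained in $\{t_0=0\}$. Hence $X$ is analytic of pure dimension $n+1$. Its analytic subset $X\setminus X^\circ=X\cap\{t_0=0\}$ is nowhere dense and so has zero volume. Both integrals may therefore be taken over $X_{\reg}$.

The part of $X$ over $K$ is compact, so (i) can be checked locally on $X$. It follows from Theorem \ref{Lelong} near points with $t_0\neq 0$, and from Lemma \ref{power} with $g=t_0/t_1$ near points with $t_0=0$.

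The integrand in (ii) is the restriction of $d\bigl(\frac{i}{\pi}\kappa^n\wedge\bar\partial\chi\bigr)$, and $\kappa^n\wedge\bar\partial\chi$ has compact support in $Y$. So (ii) follows from Theorem \ref{Lelong}.
\end{proof}

\section{Jensen's formula and tame forms}

\begin{definition}
A smooth form $\alpha$ on $M\times\bC$ is \emph{tame} if $M$ is covered by coordinate charts $U$ such that the pointwise norm of $\alpha$ with respect to some graph metric is bounded on $U\times\bC$.
\end{definition}

Write $\alpha_\lambda$ for the restriction of $\alpha$ to $M\times\{\lambda\}$. For $r>0$ put
\[
\mean{\alpha}_r:=\frac1{2\pi}\int_0^{2\pi}\alpha_{re^{i\theta}}\,d\theta,\qquad
S_r\alpha:=\int_{\bC}\log^+\frac{|\lambda|}{r}\;\alpha .
\]

\begin{theorem}\label{general}
Let $\alpha$ be tame, with $\partial\alpha=\bar\partial\alpha=0$.
\begin{itemize}
\item[(i)] The form $S_r\alpha$ is locally integrable. On each compact set its $L^1$ norm is $O(r^{-\varepsilon})$ for $r\geq1$, for some $\varepsilon>0$.
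\item[(ii)] The forms $\mean{\alpha}_r$, $r\geq1$, have locally uniformly bounded mass.
\item[(iii)] The current $\alpha_\infty:=\mean{\alpha}_r-dd^cS_r\alpha$ does not depend on $r>0$, and $\mean{\alpha}_r\ra\alpha_\infty$ as $r\ra\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
The forms $\mean{\alpha}_r$ and $S_r\alpha$ are given by global formulas, and the assertions about them are local. So we may assume that $M=U$ and that $\alpha$ is bounded for a graph metric $\Theta$.

Let $\eta$ be a test form supported in a compact set $K\subset U$, with supremum norm $\|\eta\|$. Since $\Theta\geq dd^c|x|^2$, the $\Theta$-norm of $\alpha\wedge\eta$ is at most $C\|\eta\|$. Restriction to a submanifold does not increase norms. We thus have the inequalities of densities
\begin{equation}\label{dom}
|\alpha\wedge\eta|\leq C\|\eta\|\,\Theta^{n+1}\ \text{ on }U\times\bC,\qquad
|\alpha_\lambda\wedge\eta|\leq C\|\eta\|\,(\Theta^n)_\lambda\ \text{ on }U,
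\end{equation}
with $C$ independent of $\eta$ and $\lambda$. As $\log^+t\leq t^\varepsilon/\varepsilon$, the first inequality and Lemma \ref{volume}(i) give
\[ \int_{U\times\bC}\log^+\frac{|\lambda|}{r}\;|\alpha\wedge\eta|\leq C_K\|\eta\|\,r^{-\varepsilon},\qquad r>0. \]
By Fubini's theorem this proves (i).

Now let $f(\lambda):=\int_U\alpha_\lambda\wedge\eta$ and $\gamma:=\alpha\wedge dd^c\eta$. The form $\gamma$ is integrable on $U\times\bC$, again by \eqref{dom} and Lemma \ref{volume}(i). Because $\partial\alpha=\bar\partial\alpha=0$, we have $\gamma=dd^c(\alpha\wedge\eta)$. Integration along $U$ commutes with $dd^c$, so the $2$-form $dd^cf$ on $\bC$ is the integral along $U$ of the top degree part of $\gamma$. Jensen's formula for the smooth function $f$, in its differentiated form, reads
\[ r\frac{d}{dr}\,\mean{\alpha}_r(\eta)=\int_{|\lambda|<r}dd^cf=\int_{U\times\{|\lambda|<r\}}\gamma. \]
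On the other hand, $\log^+(|\lambda|/r)=\int_r^\infty\mathbf 1_{\{|\lambda|>t\}}\,dt/t$, so that
\[ r\frac{d}{dr}\,(S_r\alpha)(dd^c\eta)=-\int_{U\times\{|\lambda|>r\}}\gamma. \]
Subtracting and integrating in $r$, we find a constant $b$ such that
\begin{equation}\label{Jensen}
\mean{\alpha}_r(\eta)-(S_r\alpha)(dd^c\eta)=b+c\log r,\qquad c=\int_{U\times\bC}\alpha\wedge dd^c\eta .
\end{equation}
By (i), the second term on the left tends to $0$. Hence
\begin{equation}\label{iff}
\mean{\alpha}_r(\eta)\text{ is bounded for }r\geq1\quad\Longleftrightarrow\quad c=0.
\end{equation}

We use \eqref{iff} once in each direction. The form $\Theta^n$ is $\partial$- and $\bar\partial$-closed and has constant $\Theta$-norm. So \eqref{iff} applies with $(\Theta^n,\chi)$ in place of $(\alpha,\eta)$, where $\chi\geq0$ is a test function equal to $1$ on $K$. For this pair $c=0$ by Lemma \ref{volume}(ii), and therefore $\mean{\Theta^n}_r(\chi)$ is bounded. The second inequality in \eqref{dom} now gives
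\[ |\mean{\alpha}_r(\eta)|\leq C\|\eta\|\,\mean{\Theta^n}_r(\chi)\leq C_K'\|\eta\|,\qquad r\geq1. \]
This is (ii). By \eqref{iff} it forces $c=0$ for the pair $(\alpha,\eta)$. Thus \eqref{Jensen} does not depend on $r$, and (iii) follows from (i).
\end{proof}

The next remark and example are not needed for Theorem \ref{main}.

\begin{rem}\label{zero}
Since $c=0$, we may add the constant $\log r$ to the weight $\log^+(|\lambda|/r)$ without changing $dd^cS_r\alpha$. The weight becomes $\log\max(|\lambda|,r)$. Letting $r\ra0$ and using dominated convergence, we get
\begin{equation}\label{base0}
\alpha_0-\alpha_\infty=dd^c\int_{\bC}\log|\lambda|\;\alpha .
\end{equation}
\end{rem}

\begin{example}
Let $s\not\equiv0$ be a holomorphic section of a vector bundle $V$ over a connected $M$. Let $\omega$ be a smooth $\partial$- and $\bar\partial$-closed form on $\bP(\bC\oplus V)$. Its pull-back $\alpha$ by $(x,\lambda)\mapsto[1:(1+\lambda)s(x)]$ is tame: take $P=(1+\lambda)s$ in a local frame. Away from $s^{-1}(0)$ the limit $\alpha_\infty$ equals $s_\infty^*\omega$, where $s_\infty=[0:s]$. By Theorem \ref{general}(ii) this form is locally integrable on $M$. So \eqref{base0} becomes
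\[ s^*\omega-s_\infty^*\omega-Z=dd^c\int_{\bC}\log|\lambda|\;\alpha, \]
with $Z$ supported in $s^{-1}(0)$. This is the abstract Poincar\'e-Lelong formula of \cite[Theorem 1.2]{CGL}, without the description of $Z$ through the normal cone that is given there.
\end{example}

\section{Superconnections}

We return to the complex \eqref{complex} and work on $M\times\bC$. There $w:=\lambda v$ is a holomorphic endomorphism of $E$ with $w^2=0$, and $\bA=\nabla+w+w^*$. In the graded tensor product $\Lambda T^*(M\times\bC)\,\widehat\otimes\,\End E$ we have
\begin{equation}\label{curv}
\bA^2=H+R,\qquad H:=w^*w+ww^*,\qquad R:=\nabla w+\nabla w^*+F,
\end{equation}
where $F=\nabla^2$. The forms $\nabla w$, $\nabla w^*$ and $F$ have types $(1,0)$, $(0,1)$ and $(1,1)$. Moreover $\nabla_{\bar\xi}w^*=(\nabla_\xi w)^*$ for every vector $\xi$ of type $(1,0)$. The following facts are standard, cf.\ \cite{Q0,BGS1}.

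\begin{lem}\label{closed}
The form $\ch(\bA)$ is $\partial$- and $\bar\partial$-closed. Its restriction to $M\times\{\lambda\}$ is $\ch(\bA_\lambda)$, which depends only on $|\lambda|$.
\end{lem}

\begin{proof}
We have $d\ch(\bA)=\str[\bA,e^{-\bA^2}]=0$. Assign the weight $p-q+k$ to a $(p,q)$-form with values in the maps $E_\bullet\ra E_{\bullet+k}$. Weights add under products, and every term of \eqref{curv} has weight $0$. Since the supertrace vanishes for $k\neq0$, the form $\ch(\bA)$ is a sum of $(p,p)$-forms. Each of them is $d$-closed, hence $\partial$- and $\bar\partial$-closed.

The restriction of $\bA$ to $M\times\{\lambda\}$ is $\bA_\lambda$. The even, parallel automorphism which acts on $E_j$ by $e^{-ij\theta}$ conjugates $\bA_\lambda$ to $\bA_{e^{i\theta}\lambda}$.
\end{proof}

\begin{prop}\label{bound}
The form $\ch(\bA)$ is tame.
\end{prop}

\begin{proof}
Let $U$ be relatively compact in a chart over which the $E_j$ have holomorphic frames. Then $w$ is a holomorphic matrix and $\nabla=d+\vartheta$, with $\vartheta$ and $F$ bounded on $U$. The given metric of $E$ is uniformly equivalent to the standard metric of the frame, so boundedness of matrices means the same for both. We keep $*$ for the adjoint in the given metric and write $\dagger$ for the conjugate transpose.

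Let $P$ be the list of all minors of $w=\lambda v$ of positive order, and let $\Theta$ be its graph metric. Below, ``bounded'' means uniformly on $U\times\bC$, with forms measured by $\Theta$. Set
\[ L_1:=(1+w^\dagger w)^{1/2},\qquad L_2:=(1+ww^\dagger)^{1/2},\qquad J:=(1+H)^{-1/2}. \]

\noindent\emph{Step 1: $L_2^{-1}\,dw\,L_1^{-1}$ is bounded.}
By the Cauchy-Binet formula, $1+|P|^2=\det(1+w^\dagger w)$. Let $\xi$ be a vector of type $(1,0)$ and $\dot w:=dw(\xi)$. Differentiating twice and using $1-wL_1^{-2}w^\dagger=L_2^{-2}$, we get
\begin{align*}
\bigl(\partial\bar\partial\log\det(1+w^\dagger w)\bigr)(\xi,\bar\xi)
&=\Tr\bigl(L_1^{-2}\dot w^\dagger\dot w-L_1^{-2}\dot w^\dagger wL_1^{-2}w^\dagger\dot w\bigr)\\
&=\Tr\bigl(L_1^{-2}\dot w^\dagger L_2^{-2}\dot w\bigr).
\end{align*}
The last expression is the squared Hilbert-Schmidt norm of $L_2^{-1}\dot wL_1^{-1}$. The first is at most $C|\xi|_\Theta^2$, by the definition of $\Theta$.

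\medskip
\noindent\emph{Step 2: $B:=JRJ$ is bounded.}
For every vector $e$ of $E$,
\[ |Je|^2+|wJe|^2+|w^*Je|^2=\bigl((1+H)Je,Je\bigr)=|e|^2 . \]
So $J$, $wJ$ and $Jw=(w^*J)^*$ are bounded. Then $L_1J$ and $JL_2$ are bounded too, because
\begin{align*}
(L_1J)^\dagger(L_1J)&=J^\dagger J+(wJ)^\dagger(wJ),\\
(JL_2)(JL_2)^\dagger&=JJ^\dagger+(Jw)(Jw)^\dagger .
\end{align*}
By Step 1, every term on the right of
\[
J(\nabla_\xi w)J=(JL_2)(L_2^{-1}\dot wL_1^{-1})(L_1J)+J\vartheta(\xi)(wJ)-(Jw)\vartheta(\xi)J
\]
is $O(|\xi|_\Theta)$. Thus $J(\nabla w)J$ is bounded. Taking adjoints bounds $J(\nabla w^*)J$, and $JFJ$ is bounded because $J$ and $F$ are.

\medskip
\noindent\emph{Step 3: $e^{-\bA^2}$ is bounded.}
Let $\Gamma\subset\bC$ be the curve of points at distance $1$ from $[0,\infty)$, positively oriented around this half-line. Since $H$ is self-adjoint and nonnegative, for $z\in\Gamma$ the matrix
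\[ Q_z:=(1+H)(z-H)^{-1}=(1+z)(z-H)^{-1}-1 \]
has norm at most $2+|z|$. Also $(z-H)^{-1}=JQ_zJ$. All terms of $R$ have positive form degree, so the Neumann series terminates:
\[
(z-\bA^2)^{-1}=\sum_{k=0}^{2n+2}(z-H)^{-1}\bigl(R(z-H)^{-1}\bigr)^k=\sum_{k=0}^{2n+2}JQ_z(BQ_z)^kJ .
\]
By Step 2 this has norm at most $C(2+|z|)^{2n+3}$ on $U\times\bC$. The first sum also shows that at each point the spectrum of $\bA^2$ lies in that of $H$. Cauchy's formula therefore gives
\[ e^{-\bA^2}=\frac1{2\pi i}\int_\Gamma e^{-z}(z-\bA^2)^{-1}\,dz . \]
As $e^{-z}$ decays exponentially along $\Gamma$, the right hand side is bounded, and so is its supertrace.
\end{proof}

\subsection{The Bismut-Gillet-Soul\'e formula}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{closed} and Proposition \ref{bound}, Theorem \ref{general} applies to $\alpha=\ch(\bA)$, and $\mean{\alpha}_{|\lambda|}=\ch(\bA_\lambda)$ for all $\lambda\neq0$. Part (iii) says that $\ch(\bA_\lambda)\ra\alpha_\infty$ as $|\lambda|\ra\infty$, and that
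\[ \alpha_\infty-\ch(\bA_a)=-dd^cS_{|a|}\alpha=\partial\bar\partial T_a . \]
Part (i) gives the local integrability of $T_a$ and the estimate \eqref{rate}.
\end{proof}

\begin{rem}
The theorem also holds in the setting of flat currents used in \cite{CGL}. The locally integrable form $T_a$ is locally flat. The forms $\ch(\bA_\lambda)$ are closed, and their mass is locally uniformly bounded by Theorem \ref{general}(ii). So the limit is locally normal, and by the compactness theorem for normal currents \cite[4.2.17]{Fe} the convergence holds in the locally flat topology.

One may also start from $\ch(\bA_0)=\ch(\nabla)$, by \eqref{base0}. For a complex with two terms this gives the transgression formula of \cite[Theorem 1.7]{CGL}.
\end{rem}

\begin{example}
Let $E_1$ and $E_0$ be trivial line bundles over $M=\bC$ with the standard metrics, and let $v=x^k$ with $k\geq1$. Then $\ch(\bA)=-e^{-|w|^2}dw\wedge d\bar w$, and
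\[ \lim_{\lambda\ra\infty}\ch(\bA_\lambda)=2\pi i\,k\,\delta_0,\qquad T_1=\int_1^\infty e^{-u|x|^{2k}}\,\frac{du}{u}. \]
On a test function equal to $|x|^2$ near $0$, the value of $\ch(\bA_\lambda)$ is asymptotic to a nonzero multiple of $|\lambda|^{-2/k}$. Hence the exponent in \eqref{rate} must depend on the complex.
\end{example}

\appendix
\section{Integration on analytic sets}\label{app}

We record the two classical facts used in Lemma \ref{volume}. Here $X$ is a closed analytic subset of pure dimension $p\geq1$ in a Hermitian complex manifold $Y$.

\begin{theorem}[Lelong \cite{Le}]\label{Lelong}
The part of $X_{\reg}$ in any compact subset of $Y$ has finite volume, and $\int_{X_{\reg}}d\varphi=0$ for every smooth compactly supported form $\varphi$ on $Y$.
\end{theorem}

\begin{lem}\label{power}
Let $g$ be holomorphic near a point $o\in X$, with $g(o)=0$ and with $X\cap\{g=0\}$ nowhere dense in $X$. Then $|g|^{-\varepsilon}$ is integrable on $X_{\reg}$ near $o$ for all small $\varepsilon>0$.
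\end{lem}

\begin{proof}
We use the local parametrization theorem in the following form, see \cite[\S3]{Ch} or \cite[Ch.~II, \S4 and Ch.~III, \S2]{Dem}. In generic linear coordinates centered at $o$, each projection $\rho$ onto a coordinate $p$-plane makes arbitrarily small neighborhoods $X'$ of $o$ in $X$ into finite branched coverings of a ball $\Delta\subset\bC^p$. By Wirtinger's formula, the Euclidean volume form of $X_{\reg}$ is the sum of the forms $\rho^*dV$, where $dV$ is the volume form of $\bC^p$. So it suffices to treat one projection $\rho$, with $\ell$ sheets say. We may assume $|g|\leq1$ on $X'$.

Outside the branch locus, let $G(y)$ be the product of the values of $g$ on $\rho^{-1}(y)\cap X'$. This function is holomorphic and bounded, so it extends to $\Delta$. It is not identically zero, because $g$ vanishes on no open subset of $X'$. Since $|G\circ\rho|\leq|g|$ almost everywhere, for every smaller ball $\Delta'$ we have
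\[ \int_{X'_{\reg}\cap\rho^{-1}(\Delta')}|g|^{-\varepsilon}\rho^*dV\leq \ell\int_{\Delta'}|G|^{-\varepsilon}\,dV . \]
By Weierstrass preparation, after a linear change of coordinates $G$ is, near $0$, a unit times $\prod_{j=1}^k(y_p-c_j)$, where the roots $c_j$ depend on $y_1,\ldots,y_{p-1}$. There is nothing to prove if $k=0$. Otherwise
\[ \prod_{j=1}^k|y_p-c_j|^{-\varepsilon}\leq\sum_{j=1}^k|y_p-c_j|^{-k\varepsilon}. \]
For $k\varepsilon<2$, the integral of the right hand side over a fixed disc in the $y_p$-plane is bounded independently of the $c_j$. Fubini's theorem completes the proof.
\end{proof}

\end{document}
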